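\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\nr}{{\rm nr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}

\begin{document}
\sloppy
\title{On the Rationality of Multiplicative Invariant Fields}
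\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. We prove that the field of multiplicative
invariants $\C(M)^G$ is retract rational for every $G$-lattice $M$ if
and only if the Sylow subgroups of $G$ are cyclic. This decides the
groups with bicyclic Sylow subgroups, for which the unramified Brauer
group always vanishes. If $G$ is the Klein four-group, we classify the
fields $\C(M)^G$ up to stable isomorphism. There are infinitely many
classes, and a lattice of rank six already gives a field which is not
retract rational. The obstruction is a torsion cycle of codimension two
on a model with torsion free Grothendieck group.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. Let $G$ be a finite group and $M$ a
$G$-lattice, that is, a finitely generated free abelian group with an
action of $G$. Then $G$ acts on the torus $T$ with character group $M$,
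and on its function field $\C(M)$. The function field $\C(M)^G$ of $T/G$
is called the field of \emph{multiplicative invariants}. For $M=\Z[G]$
we write $\C(G)$; the rationality of this field is Noether's problem.

Recall that a variety is \emph{retract rational} if some dense open
subset of it is a retract of an open subset of affine space. Stably
rational varieties are retract rational, and retract rational varieties
have trivial unramified Brauer group $\Br_\nr$.

The field $\C(M)^G$ is rational if $M$ has rank at most three
\cite{hajja:94,hoshi:08}. Saltman found irrational examples and
computed $\Br_\nr$ for faithful lattices \cite{saltman:87,saltman:90}.
Two theorems say for which groups one can expect a positive answer for
\emph{all} lattices. Barge \cite[Theorem~II.7]{barge:89} proved that
$\Br_\nr(\C(M)^G)=0$ for all $M$ if and only if every Sylow subgroup of
$G$ is bicyclic, i.e., a product of at most two cyclic groups. Kang
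\cite[Theorem~6.6]{kang:12} proved that $\C(M)^G$ is retract rational
for all $M$ if every Sylow subgroup of $G$ is cyclic. If the action is
allowed to be twisted by translations of $T$, then Kang's condition is
also necessary, because the twisted fields can have non-trivial
$\Br_\nr$ \cite{barge:97,kang:12}. For untwisted actions there remains a
gap between the two theorems, which begins with the Klein four-group
$V_4$.

Our aim is to close this gap. We will prove that
\[
\begin{array}{c}
\C(M)^G\text{ is retract rational}\\ \text{for every $G$-lattice $M$}
\end{array}
\quad\Longleftrightarrow\quad
\begin{array}{c}
\text{every Sylow subgroup}\\ \text{of $G$ is cyclic.}
\end{array}
\]
The same condition characterizes the groups $G$ for which
$\C(A\rtimes G)$ is retract rational for every finite $G$-module $A$.

The simplest of our examples is easy to write down. Let
$V_4\subset S_4$ be the normal subgroup of order four, and let it
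permute the indices in the field
\[
\C(x_1,\ldots,x_4,y_1,\ldots,y_4)\,,\qquad
x_1x_2x_3x_4=y_1y_2y_3y_4=1\,.
\]
The field of invariants has transcendence degree six and trivial
unramified Brauer group, but it is not retract rational. Hoshi, Kang and
Yamasaki \cite{hky:23} computed $\Br_\nr$ for all lattices of rank at
most six, and left open whether the fields with $\Br_\nr=0$ are
rational. The example shows that not all of them are.

As in the construction of Artin and Mumford \cite{artin:72}, we start
from a Brauer class with disconnected ramification. Each connected piece
of the ramification locus gives a torsion cycle of codimension two on a
smooth projective model $X$. The Brauer group of $X$ does not see these
cycles, and we compare them instead with the Grothendieck group. If $X$
were retract rational, they would come from torsion line bundles on
divisors, hence from torsion in $K_0(X)$. But we can choose $X$ so that
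$K_0(X)$ is torsion free.

The invariant behind this argument is a version, for torsion cycles, of
the difference between coniveau and strong coniveau studied by Benoist
and Ottem \cite{benoist:21}. Comparing torsion in $\CH^2$ with a torsion
free $K_0$ is familiar from Karpenko's work on Severi--Brauer varieties
\cite{karpenko:98}. We also mention the recent preprint \cite{higher:26}
on invariants from connective $K$-theory. It contains birational actions
of elementary abelian groups on rational varieties whose quotients have
trivial Brauer group and are stably irrational. We do not use its
results.

The paper is arranged as follows.

In Section~\ref{cycles}, we define the invariant, and in
Section~\ref{models}, we construct models with torsion free $K_0$. The
main theorem is stated in Section~\ref{main}.

In Section~\ref{elementary}, we treat $G=\Z/p\times\Z/p$ acting on
powers of the norm one torus.

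In Section~\ref{general}, we pass to an arbitrary finite group by
inducing lattices.

Finally, in Section~\ref{klein}, we classify the multiplicative
invariant fields of $V_4$ up to stable isomorphism, and we give a
counterexample to Noether's problem with an abelian normal subgroup of
index four.

\section{Torsion Cycles of Codimension Two}\label{cycles}

In this section $X$ and $X'$ are smooth connected projective varieties.

We say that $X$ has a \emph{decomposition of the diagonal} if the
generic point of $X$, viewed as a point of $X_{\C(X)}$, is rationally
equivalent to a point defined over $\C$. Equivalently, the degree
$\CH_0(X_K)\to\Z$ is an isomorphism for every field $K\supset\C$. This
property is a stable birational invariant. It holds if $X$ is retract
rational, and it implies that $\Br(X)=0$. See \cite[\S1]{ctp:16} and
\cite{merkurjev:08}.

\subsection{A birational invariant}

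\begin{defn}
Let $N(X)\subset\CH^2(X)_\tors$ be the subgroup generated by the classes
$f_*c_1(\mathcal L)$, where $f:W\to X$ is a morphism from a smooth
projective variety of dimension $\dim X-1$ and $\mathcal L$ is a torsion
line bundle on $W$. We set
\[
\Theta(X)=\CH^2(X)_\tors/N(X)\,.
\]
\end{defn}

The next lemma says that $\Theta$ is a functor on the birational
correspondences of Kahn and Sujatha \cite{kahn:16}.

\begin{lemma}\label{functor}
Let $d=\dim X$. Every $\gamma\in\CH_d(X\times X')$ induces a
homomorphism $\gamma^*:\Theta(X')\to\Theta(X)$. It depends only on the
image of $\gamma$ in $\CH_0(X'_{\C(X)})$.
\end{lemma}
\begin{proof}
Let $f:W\to X'$ and $\mathcal L$ give a generator of $N(X')$. The class
$(1\times f)^*\gamma\in\CH_{d-1}(X\times W)$ is a sum of terms
$\pm(p_i,q_i)_*[W_i]$, with $W_i$ smooth projective of dimension $d-1$.
Then $\gamma^*f_*c_1(\mathcal L)=\sum\pm p_{i*}c_1(q_i^*\mathcal L)$
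lies in $N(X)$. So $\gamma^*$ is well defined.

The kernel of the restriction to $\CH_0(X'_{\C(X)})$ is generated by
subvarieties whose image in $X$ has codimension $c\geq1$. If $\gamma$ is
such a subvariety, then a suitable resolution of $\gamma$ maps to a
resolution $W$ of its image. Thus $\gamma^*$ factors through
$\CH^{2-c}(W)\to\CH^2(X)$. It sends torsion classes into $N(X)$ if
$c=1$, and to zero if $c>1$.
\end{proof}

In particular a rational map $f:X\dashrightarrow X'$ acts on $\Theta$
through the closure of its graph. We have $(gf)^*=f^*g^*$ whenever $g$
is defined at the image of the generic point under $f$, because the two
correspondences then have the same generic fibre.

\begin{corollary}\label{vanish}
The group $\Theta(X)$ is a stable birational invariant. It vanishes if
$X$ has a decomposition of the diagonal.
\end{corollary}
\begin{proof}
Birational invariance is clear. The projection
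$X\times\PP^n\to X$ and a constant section induce mutually inverse maps,
since two points of $\PP^n$ over any field are rationally equivalent. If
$X$ has a decomposition of the diagonal, then the identity of $X$ acts
on $\Theta(X)$ in the same way as a constant map, which acts by zero.
\end{proof}

\begin{proposition}\label{ktheory}
If $K_0(X)$ is torsion free, then $\Theta(X)=\CH^2(X)_\tors$. If
$K_0(X)$ is also finitely generated, then this group is finite.
\end{proposition}
\begin{proof}
Let $F^\bullet$ be the filtration of $K_0(X)$ by codimension of support.
The map $\CH^2(X)\to F^2/F^3$ is an isomorphism, with inverse $-c_2$,
and the maps from Chow groups to the graded pieces commute with proper
push forward \cite[Examples 15.1.5 and 15.3.6]{fulton:98}. This gives
the finiteness of $\CH^2(X)_\tors$.

Let $f:W\to X$ and $\mathcal L$ give a generator of $N(X)$, with
$\mathcal L^{\otimes n}$ trivial. The class
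$x=1-[\mathcal L^{-1}]\in K_0(W)$ is nilpotent and $(1-x)^n=1$. So $nx$
is a multiple of $x^2$, and $n^kx=0$ for large $k$. Hence $f_*x=0$. But
$f_*x$ represents $f_*c_1(\mathcal L)$ in $F^2/F^3$. Thus $N(X)=0$.
\end{proof}

\subsection{Splitting the ramification of a Brauer class}

\begin{proposition}\label{split}
Suppose that $\CH^2(X)$ is torsion free. Let $Z$ and $Z'$ be disjoint
closed subsets of $X$, different from $X$, and let
$\alpha\in\Br(X\setminus(Z\cup Z'))$. Then there is a class
$\beta\in\Br(X\setminus Z)$ such that $\alpha-\beta$ lies in
$\Br(X\setminus Z')$.
\end{proposition}
\begin{proof}
We identify $\Q/\Z$ with the group of roots of unity. The Bloch--Ogus
complex
\[
\Br(\C(X))\stackrel{\partial}{\longrightarrow}
\bigoplus_{x\in X^{(1)}}H^1(\C(x),\Q/\Z)
\stackrel{\partial}{\longrightarrow}\bigoplus_{x\in X^{(2)}}\Q/\Z
\]
has middle cohomology $H^1(X,\mathcal H^2(\Q/\Z(2)))$, see
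\cite{bloch:74}. By Merkurjev and Suslin \cite[\S18]{ms:82}, this group
is an extension of $\CH^2(X)_\tors$ by
$H^1(X,\mathcal K_2)\otimes\Q/\Z$. The latter vanishes for smooth
projective $X$ by \cite[Theorem~2.2]{ctr:85}. So under our hypothesis
the complex is exact in the middle.

Write $\partial\alpha=c+c'$, with $c$ supported on $Z$ and $c'$ on $Z'$.
As $\partial c=-\partial c'$ and $Z\cap Z'=\emptyset$, we have
$\partial c=0$. Choose $\beta$ with $\partial\beta=c$, and apply purity
for the Brauer group to $\beta$ and $\alpha-\beta$.
\end{proof}

\section{The Grothendieck Group of a Quotient}\label{models}

The goal of this section is the following statement.

\begin{theorem}\label{model}
Let $H$ be a finite abelian group acting faithfully on a torus $T$ by
automorphisms. Let $Y\supset T$ be a smooth projective toric variety
whose fan is $H$-invariant. Then there is a smooth projective variety
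$X$ with a birational morphism $X\to Y/H$, which is an isomorphism over
the locus where $H$ acts freely, such that $K_0(X)$ is finitely
generated and torsion free.
\end{theorem}

That the stabilizers can be removed by stacky blow-ups is a general
theorem of Bergh \cite{bergh:17}. We need to follow $K$-theory through
the process, so we give a direct construction by weighted blow-ups.

\subsection{The K\"unneth property}

For a linear algebraic group $\Gamma$ acting on a scheme $S$ of finite
type, let $K'_0(\Gamma,S)$ be the Grothendieck group of equivariant
coherent sheaves. The following is the analogue in $K$-theory of
Totaro's Chow K\"unneth property \cite{totaro:16}.

\begin{defn}
We call $S$ a {\bf K\"unneth} $\Gamma$-scheme if the exterior product
\[
K'_0(\Gamma,S)\otimes K'_0(Z)\longrightarrow K'_0(\Gamma,S\times Z)
\]
is surjective for every variety $Z$ with trivial action.
\end{defn}

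This property depends only on the stack $[S/\Gamma]$.

\begin{lemma}\label{kunneth}
\begin{enumerate}
\item An invariant open subset of a K\"unneth scheme is K\"unneth. A
scheme stratified by invariant K\"unneth subschemes is K\"unneth.
\item An equivariant torsor under a vector bundle over a K\"unneth
scheme is K\"unneth.
\item If $\Gamma$ is diagonalizable and $\Gamma_0\subset\Gamma$ acts
trivially on $S$, then $S$ is K\"unneth for $\Gamma$ if and only if it
is K\"unneth for $\Gamma/\Gamma_0$.
\item An invariant open subset of a representation of a reductive group
(not necessarily connected) is K\"unneth.
\item If $X$ is smooth, projective and K\"unneth for the trivial group,
then $K_0(X)$ is finitely generated and torsion free.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the localization sequence and part (2) from
homotopy invariance, see \cite[Theorems 2.7 and 4.1]{thomason:87}. For
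(3), decompose sheaves according to the characters of $\Gamma_0$, all of
which extend to $\Gamma$. Decomposing sheaves into isotypic components
shows that a point is K\"unneth for any reductive group, so (4) follows
from (1) and (2). In (5), the class of the diagonal in $K_0(X\times X)$
is a finite sum $\sum a_i\boxtimes b_i$. Hence
$x=\sum\chi(X,xa_i)\,b_i$ for all $x\in K_0(X)$.
\end{proof}

The next proof uses the presentation of a torus as a quotient of a
quasi-trivial one, as in Merkurjev and Panin \cite{mp:97}.

\begin{lemma}\label{toric}
In the situation of Theorem~\ref{model}, the fixed locus $Y^K$ is a
K\"unneth $H$-scheme for every subgroup $K\subset H$.
\end{lemma}
\begin{proof}
Each $T$-orbit $O\subset Y$ is a torus on which its stabilizer in $H$
acts by automorphisms. So $O\cap Y^K$ is empty or a closed subgroup of
$O$. Let $D$ be one of its components and $H_D$ the stabilizer of $D$.
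By Lemma~\ref{kunneth}(1) it suffices to treat $[D/H_D]$.

Choosing a base point identifies $D$ with a torus $A$, on which $H_D$
acts by affine transformations. The linear parts give an action of $H_D$
on $A$ by automorphisms, and the affine action is given by a section
$H_D\to A\rtimes H_D$. Embed the character lattice of $A$ in a
permutation lattice. We get an equivariant surjection $P\to A$, where
$H_D$ permutes the coordinates of $P=\Gm^n$. Let
$\Gamma\subset P\rtimes H_D$ be the preimage of our section. This is a
reductive group acting linearly on $\A^n\supset P$, and
$[D/H_D]=[P/\Gamma]$. Apply Lemma~\ref{kunneth}(4).
\end{proof}

\subsection{Removing the stabilizers}

\begin{defn}
A {\bf good presentation} of a projective variety $X$ consists of a
diagonalizable group $\Delta$, a smooth irreducible $\Delta$-variety
$W$, and an affine geometric quotient $\pi:W\to X$. We require that the
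stabilizers $\Delta_w$ are finite and generically trivial, and that
$W^K$ is a K\"unneth $\Delta$-scheme for every finite subgroup
$K\subset\Delta$.
\end{defn}

\begin{proposition}\label{step}
Let $(\Delta,W)$ be a good presentation of $X$, and let
$C\subset\Delta$ be a subgroup of prime order with $W^C\neq\emptyset$.
There are a projective variety $X'$ with a good presentation
$(\Delta',W')$, a morphism $X'\to X$ which is an isomorphism over
$X\setminus\pi(W^C)$, and an embedding $\Delta\subset\Delta'$, with the
following properties. Let $w'\in W'$ and $w\in W$ have the same image in
$X$. Then $\Delta'_{w'}=\Delta_w$ if $w\notin W^C$, and
$|\Delta'_{w'}|<|\Delta_w|$ if $w\in W^C$.
\end{proposition}
\begin{proof}
Identify $C$ with $\mu_\ell$, and decompose
$\cA=\pi_*\cO_W=\bigoplus_{i=0}^{\ell-1}\cA_i$, where $c\in C$ acts on
$\cA_i$ by $c^i$. For $n\in\Z$ let $I_n\subset\cA$ be the ideal
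generated by the products $f_1\cdots f_m$ with $f_j\in\cA_{i_j}$ and
$\sum i_j\geq n$. Thus $I_n=\cA$ for $n\leq0$, and $I_1$ is the ideal of
$W^C$. Set
\[
B=\Spec_X\bigoplus_{n\in\Z}I_nu^n\,,\qquad t=u^{-1}\,.
\]
This is a variety with an action of $\Delta\times\Gm$, where $u$ has
weight one for $\Gm$. The open set $t\neq0$ is $W\times\Gm$, and the
divisor $E=\{t=0\}$ lies over $W^C$. Let $B_+\subset B$ be the open set
where some element of positive degree is non-zero.

\emph{Local coordinates.} Let $w\in W^C$, and choose local parameters
$x_1,\ldots,x_d$ at $w$ which are eigenfunctions of $\Delta_w$. Say
$x_i\in\cA_{a_i}$, and give $x_i$ the weight $a_i$. The expansion at $w$
of an element of $\cA_j$ contains only monomials of weight congruent to
$j$ modulo $\ell$, hence of weight at least $j$. So near $w$ the ideal
$I_n$ is generated by the monomials of weight at least $n$. It follows
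that, over a neighbourhood of $w$, the functions $t$ and
$y_i=x_iu^{a_i}$ define an \'etale map $B\to\A^{d+1}$. The set $B_+$ is
where $y_i\neq0$ for some $i$ with $a_i>0$.

In particular $B$ is smooth. The subgroup
$\widetilde C=\{(c,c^{-1}):c\in C\}$ of $\Delta\times\Gm$ acts trivially
on $E$ and freely outside $E$. It therefore acts by pseudo-reflections,
and
\[
W'=B_+/\widetilde C
\]
is a smooth variety with an action of
$\Delta'=(\Delta\times\Gm)/\widetilde C$. It is the disjoint union of
the divisor $E\cap B_+$ and an open set $W'_0$, with
\begin{equation}\label{openpart}
[W'_0/\Delta']=[(W\setminus W^C)/\Delta]\,.
\end{equation}

\emph{Stabilizers.} The first factor embeds $\Delta$ in $\Delta'$, and
under this embedding the stabilizers on the two sides of
(\ref{openpart}) agree. Let $b\in E\cap B_+$ lie over $w$, and choose
$i$ with $a_i>0$ and $y_i(b)\neq0$. If $(\delta,\lambda)$ fixes $b$,
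then $\delta\in\Delta_w$ and $\chi_i(\delta)\lambda^{a_i}=1$, where
$\chi_i$ is the character of $x_i$. Hence
$|\Delta'_b|\leq|\Delta_w|\,a_i/\ell<|\Delta_w|$.

\emph{The quotient.} Put $X'=\Proj_X\bigoplus_{n\geq0}I_n^\Delta$. It is
projective over $X$, and isomorphic to $X$ away from $\pi(W^C)$. Let
$b\in B_+$ lie over $w\in W$. Over an affine neighbourhood of $\pi(w)$,
choose a $\Delta$-eigenfunction $f\in I_n$ with $n>0$ and
$(fu^n)(b)\neq0$. Let $\chi$ be its character and $e=|\Delta_w|$. The
orbit of $w$ is closed and $\chi^{-e}$ is trivial on $\Delta_w$, so there
is an eigenfunction $g$ of character $\chi^{-e}$ with $g(w)\neq0$. Then
$f^eg\in I_{ne}^\Delta$ and $(f^egu^{ne})(b)\neq0$. Thus $B_+$ is covered
by the affine open sets defined by invariants of positive degree. Their
quotients by $\Delta\times\Gm$ are the standard affine open sets of
$X'$. So $W'\to X'$ is an affine good quotient. It is geometric, since
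all stabilizers are finite.

\emph{The K\"unneth property.} Let $K'\subset\Delta'$ be finite. The set
$(W'_0)^{K'}$ is empty unless $K'\subset\Delta$, in which case it
corresponds under (\ref{openpart}) to $W^{K'}\setminus W^C$. So it is
K\"unneth. Let $\widetilde K\subset\Delta\times\Gm$ be the preimage of
$K'$. By Lemma~\ref{kunneth}(1) and (3), it remains to show that
$E^{\widetilde K}$ is K\"unneth for $\Delta\times\Gm$.

The divisor $E$ is the relative spectrum of
$\bigoplus_{n\geq0}I_n/I_{n+1}$. Locally on $W^C$ this is the polynomial
algebra on the $y_i$ with $a_i>0$, where $y_i$ has degree $a_i$. The
subalgebras generated in degrees at most $j$ define an equivariant tower
\[
E=E_{\ell-1}\to\cdots\to E_1\to E_0=W^C\,.
\]
Each step is a torsor under a vector bundle, because the coordinates of
degree $j$ are unique up to a linear change and the addition of
functions on $E_{j-1}$. A finite group acting affinely on an affine space
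has a fixed point, so each map
$E_j^{\widetilde K}\to E_{j-1}^{\widetilde K}$ is again a torsor under a
vector bundle. The base $E_0^{\widetilde K}$ is $W^K$, where $K\supset C$
is the image of $\widetilde K$ in $\Delta$. We conclude by
Lemma~\ref{kunneth}(3) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
By Lemma~\ref{toric}, $(H,Y)$ is a good presentation of $Y/H$. In any
good presentation only finitely many subgroups occur as stabilizers. If
they are not all trivial, choose one of maximal order, and apply
Proposition~\ref{step} to a subgroup of prime order in it. This lowers
either the maximal order of a stabilizer, or the number of stabilizers
of that order. After finitely many steps we reach a good presentation
$W\to X$ with a free action. Then $W\to X$ is a torsor, so $X$ is smooth
and K\"unneth for the trivial group. Apply Lemma~\ref{kunneth}(5).
\end{proof}

\section{The Main Theorem}\label{main}

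We can now state our main result.

\begin{theorem}\label{maintheorem}
For a finite group $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] every Sylow subgroup of $G$ is cyclic;
\item[(ii)] $\C(M)^G$ is retract rational for every $G$-lattice $M$;
\item[(iii)] $\C(A\rtimes G)$ is retract rational for every finite
$G$-module $A$;
\item[(iv)] for every faithful $G$-lattice $M$, the smooth projective
models of $\C(M)^G$ have a decomposition of the diagonal.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is Kang's theorem
\cite[Theorem~6.6]{kang:12}. The implications
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) rest on constructions of Saltman
\cite{saltman:87}, which we recall in Section~\ref{general}. What is new
is that (iv) fails as soon as $G$ contains $\Z/p\times\Z/p$.

For a finite group $H$ let $J_H=\Z[H]/\Z\sum_{h\in H}h$. This is the
character lattice of the \emph{norm one torus}
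$\{(x_h)\in\Gm^H:\prod x_h=1\}$.

\begin{theorem}\label{pp}
Let $H=\Z/p\times\Z/p$ and $r\geq1$, with $(p,r)\neq(2,1)$. If $X$ is a
smooth projective model of $\C(J_H^{\oplus r})^H$, then
$\Theta(X)\neq0$. In particular $X$ has no decomposition of the diagonal
and is not retract rational.
\end{theorem}

\begin{remark}
All these varieties have trivial Brauer group, by Barge's theorem. The
exception is necessary: for $(p,r)=(2,1)$ the lattice has rank three, so
the field is rational \cite{hajja:94,hoshi:08}. The case $(p,r)=(2,2)$
is the example of the introduction.
\end{remark}

\section{The Case of $\Z/p\times\Z/p$}\label{elementary}

In this section we prove Theorem~\ref{pp}. Let $M=J_H^{\oplus r}$, and
let $T$ be the corresponding torus, with coordinates $x_{j,h}$ for
$1\leq j\leq r$ and $h\in H$. Write $L=\C(T)$ and $F=L^H$. A fixed point
of $H$ has $x_{j,h}=\omega_j$ for all $h$, so that
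\[
T^H=\{(\omega_1,\ldots,\omega_r)\}=(\mu_{p^2})^r\,.
\]

There is a smooth projective toric compactification $Y$ of $T$ with an
$H$-invariant fan \cite{cthsk:05}. Passing to the barycentric
subdivision, we may assume that an element of $H$ which preserves a cone
fixes it pointwise. Let $\Sigma\subset Y$ be the locus where $H$ does
not act freely. The key point is that $\Sigma$ is disconnected.

\begin{lemma}\label{labels}
There is a locally constant $H$-invariant function
$\lambda:\Sigma\to(\mu_p)^r$ such that $\lambda(\omega)=\omega^p$ for
$\omega\in T^H$.
\end{lemma}
\begin{proof}
For each subgroup $C\subset H$ of order $p$ choose a complement $C'$,
and put
\[
m_j=\prod_{h\in C'}x_{j,h}\,,\qquad j=1,\ldots,r\,.
\]
This character is $C'$-invariant, and $\prod_{c\in C}c(m_j)=1$. So it
pairs to zero with every $C$-invariant cocharacter. If $y\in Y^C$, then
the cone of the orbit of $y$ is fixed pointwise by $C$, and hence $m_j$
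is regular and invertible at $y$. All the functions $c(m_j)$ take the
same value at $y$, so $m_j(y)^p=1$. Thus $(m_1,\ldots,m_r)$ is a locally
constant $H$-invariant function $Y^C\to(\mu_p)^r$.

The set $\Sigma$ is the union of the closed sets $Y^C$, and two of them
meet only in $Y^H$. There is no non-zero $H$-invariant cocharacter, so
$Y^H=T^H$. On this set each of our functions equals
$\omega\mapsto\omega^p$. Hence they glue.
\end{proof}

Let $X\to Y/H$ be the model given by Theorem~\ref{model}. By
Corollary~\ref{vanish} and Proposition~\ref{ktheory} we have to show
that $\CH^2(X)$ has torsion. Assume that it does not. Let $Z\subset X$
be the preimage of $\lambda^{-1}(1)/H$, and $Z'\subset X$ the preimage
of $(\Sigma\setminus\lambda^{-1}(1))/H$. These are disjoint closed sets.

The group $H^2(H,\C^*)$ is cyclic of order $p$. It is generated by the
cup product of any basis of $\Hom(H,\Z/p)$. Choose a generator
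$\alpha_0$, and let $\alpha$ be its image in
$H^2(H,L^*)\subset\Br(F)$. As $Y\setminus\Sigma$ is an $H$-torsor over
its quotient, $\alpha$ lies in $\Br(X\setminus(Z\cup Z'))$.
Proposition~\ref{split} gives a class
\[
\beta\in\Br(X\setminus Z)\qquad\text{with}\qquad
\alpha-\beta\in\Br(X\setminus Z')\,.
\]

\begin{lemma}
The class $\beta$ lies in the image of $H^2(H,\C[T]^*)\to\Br(F)$.
\end{lemma}
\begin{proof}
Every divisorial valuation of $L$ has a centre on $X$, and at this
centre $\beta$ or $\alpha-\beta$ is regular. Since $\alpha_L=0$, the
class $\beta_L$ is unramified. The field $L$ is rational, so
$\beta_L=0$, and $\beta\in H^2(H,L^*)$.

Consider the exact sequence
\[
1\longrightarrow\C[T]^*\longrightarrow L^*\longrightarrow\Div(T)
\longrightarrow0\,.
\]
The group $H^2(H,\Div(T))$ is the sum of the groups $\Hom(H_D,\Q/\Z)$
over the orbits of prime divisors $D\subset T$, where $H_D$ is the
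stabilizer of $D$. The set $\Sigma\cap T$ has codimension
$rp(p-1)\geq2$. So $L/F$ is unramified at $D$, and the $D$-component of
the image of $\beta$ is the residue of $\beta$ at the valuation of $F$
below $D$. This valuation has its centre outside $Z$, so the residue
vanishes.
\end{proof}

We have $\C[T]^*=\C^*\times M$ as $H$-modules. Fix a lift of $\beta$ to
$H^2(H,\C^*)\oplus H^2(H,M)$. For $\omega\in T^H$, evaluation at
$\omega$ is an equivariant map $\C[T]^*\to\C^*$. It takes our lift to a
class $\beta(\omega)\in H^2(H,\C^*)$. The restriction of this map to $M$
is the homomorphism $\omega:M\to\C^*$ itself, and therefore
\begin{equation}\label{affine}
\omega\longmapsto\beta(\omega)-\beta(1)\quad
\text{is a homomorphism }T^H\to H^2(H,\C^*)\,.
\end{equation}

\begin{lemma}\label{values}
We have $\beta(\omega)=\alpha_0$ if $\omega^p=1$, and $\beta(\omega)=0$
otherwise.
\end{lemma}
\begin{proof}
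Choose local parameters $z_i$ at $\omega$ which are eigenfunctions of
$H$, with characters $\chi_i$. Fix $\sigma\neq1$ in $H$, a primitive
$p$-th root of unity $\zeta$, and positive integers $n_i$ with
$\chi_i(\sigma)=\zeta^{n_i}$. Let $w$ be the monomial valuation of $L$
centred at $\omega$ with $w(z_i)=n_i$, and let $v$ be its restriction to
$F$.

The valuation $w$ is $H$-invariant. Its residue field is generated by
the Laurent monomials of weight zero, and $\sigma$ fixes these. Inertia
groups are cyclic in characteristic zero, so the inertia group of $w$ is
exactly $\langle\sigma\rangle$. Hence $\alpha_0$ is the cup product of a
character which is ramified at $v$ and one which is unramified at $v$
and non-trivial on the residue field. It follows that the residue
$\partial_v\alpha$ has order $p$.

The completions form a Galois extension $L_w/F_v$ with group $H$. The
map $f\mapsto f/f(\omega)$ sends $\C[T]^*$ equivariantly into the
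principal units of $L_w$, which are uniquely divisible. So $\beta$ and
$\beta(\omega)$ have the same image in $\Br(F_v)$. Writing
$\beta(\omega)=c\,\alpha_0$ with $c\in\Z/p$, we get
$\partial_v\beta=c\,\partial_v\alpha$.

The centre of $v$ on $X$ lies over the image of $\omega$ in $Y/H$. If
$\omega^p=1$ it lies in $Z$, so $\alpha-\beta$ is regular there and
$c=1$. Otherwise it lies in $Z'$, so $\beta$ is regular there and $c=0$.
\end{proof}

By Lemma~\ref{values}, the homomorphism (\ref{affine}) factors through
$T^H/(\mu_p)^r\cong(\Z/p)^r$, and takes the value $-\alpha_0$ on every
non-zero element of this group. It is therefore injective with an image
of order two. This forces $(p,r)=(2,1)$, and the contradiction proves
Theorem~\ref{pp}.

\section{The General Case}\label{general}

In this section we prove Theorem~\ref{maintheorem}. We use the no-name
lemma: if a finite group $G$ acts faithfully on a variety $S$ and $R$ is
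a representation of $G$, then $(S\times R)/G$ is birational to
$S/G\times R$.

\subsection{Inducing lattices}

\begin{proposition}\label{induce}
Let $H$ be an abelian subgroup of a finite group $G$. Let $M_0$ be a
faithful $H$-lattice and $M$ the induced $G$-lattice. If the smooth
projective models of $\C(M)^G$ have a decomposition of the diagonal,
then so do those of $\C(M_0)^H$.
\end{proposition}
\begin{proof}
Let $T_0$ be the torus of $M_0$. The torus $T$ of $M$ consists of the
maps $t:G\to T_0$ such that $t(hg)=h\,t(g)$ for $h\in H$, and $G$ acts
faithfully on it by right translation. For $u\in T_0$ define $s(u)\in T$
by $s(u)(h)=hu$ for $h\in H$ and $s(u)(g)=1$ for $g\notin H$. The maps
$s:T_0\to T$ and $t\mapsto t(1)$ are $H$-equivariant.

Let $R$ be the open subset of the regular representation of $G$ on which
the action is free. Choose smooth projective compactifications
\[
X_G\supset(T\times R)/G\,,\qquad X_H\supset(T_0\times R)/H\,,\qquad
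X_1\supset R/H\,,
\]
such that $v\mapsto(1,v)$ extends to a morphism $\iota:X_1\to X_H$. The
varieties $X_G$ and $X_H$ are stably birational to $T/G$ and $T_0/H$.
The variety $X_1$ is rational, because $H$ is abelian.

The quotient $(T\times R)/H$ is finite and \'etale over $(T\times R)/G$,
and maps to $X_H$ by $(t,v)\mapsto(t(1),v)$. The closure of this finite
correspondence defines a homomorphism
$\Psi:\CH_0((X_G)_K)\to\CH_0((X_H)_K)$ for every field $K\supset\C$. On
a geometric point of $(T\times R)/G$ it is given by
\[
[t,v]\longmapsto\sum_{g\in H\backslash G}[t(g),gv]\,.
\]

Now let $K=\C(X_H)$, let $\eta=[u,v]$ be the generic point, and let
$\eta'=[s(u),v]\in X_G(K)$. In the sum for $\Psi(\eta')$, the trivial
coset contributes $\eta$, and every other coset contributes a point
$[1,gv]$. So
\[
\Psi(\eta')=\eta+\iota_*z
\]
for a zero-cycle $z$ on $(X_1)_K$. Both $X_G$ and $X_1$ have a
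decomposition of the diagonal. Hence $\eta'$ and $z$ are rationally
equivalent to cycles defined over $\C$, and the same follows for $\eta$.
Since $X_H$ is unirational, $\CH_0(X_H)=\Z$, and $\eta$ is equivalent to
a point defined over $\C$.
\end{proof}

\subsection{Semidirect products}

The following lemma is due to Saltman \cite{saltman:87}. We include the
argument, as we shall need the explicit form of the module.

\begin{lemma}\label{semidirect}
Let $M$ be a faithful $G$-lattice with torus $T$, and put $F=\C(M)^G$.
Let
\[
1\longrightarrow S\longrightarrow P\longrightarrow T\longrightarrow1
\]
be an exact sequence of tori with $G$-action, where $G$ permutes the
coordinates of $P$. Let $S_F$ be the twist of $S$ by the extension
$\C(M)/F$, and suppose that $n\geq1$ annihilates $H^1(F,S_F)$. If
$\C(S[n]\rtimes G)$ is retract rational, then so is $F$.
\end{lemma}
\begin{proof}
The group $S[n]\rtimes G$ acts linearly and faithfully on the affine
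space containing $P$. So the function field $F'$ of $(P/S[n])/G$ is
stably isomorphic to $\C(S[n]\rtimes G)$. The generic fibre of
$P/G\to T/G$ is an $S_F$-torsor. The generic fibre of
$(P/S[n])/G\to T/G$ is its $n$-th multiple, which is trivial. Thus $F'$
is the function field of a torus over $F$. Retract rationality over $\C$
descends along such an extension, see \cite[Lemma~3.4]{kang:12}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
We have already noted that (i) implies (ii).

Assume (ii), and let $A$ be a finite $G$-module. Write $\Hom(A,\C^*)$ as
a quotient of a non-zero free $\Z[G]$-module, with kernel $M$. Then
$A\rtimes G$ acts linearly and faithfully on the affine space whose
coordinates are the standard $\Z$-basis of the free module, and the
field of invariants is $\C(M)^G$. This proves (iii).

Assume (iii), and let $M$ be faithful. Dualizing a surjection from a
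free module onto $\Hom(M,\Z)$ gives a sequence as in
Lemma~\ref{semidirect}. We may take $n=|G|$, because $S_F$ splits over
an extension of that degree. So $\C(M)^G$ is retract rational, and (iv)
holds.

Finally, suppose that (i) fails. If $G$ contains a subgroup
$H\cong\Z/p\times\Z/p$, then the lattice induced from $J_H^{\oplus2}$
violates (iv), by Theorem~\ref{pp} and Proposition~\ref{induce}.

Otherwise a Sylow $2$-subgroup of $G$ is generalized quaternion, and
Barge's argument applies. Let $M$ be the kernel of a surjection from
$\Z[G]^m$ onto the augmentation ideal, with $m\geq2$. It is faithful,
and for every subgroup $B$ the restriction $H^2(G,M)\to H^2(B,M)$ is the
reduction $\Z/|G|\to\Z/|B|$. By Saltman's formula
\cite[Theorem~12]{saltman:90}, the classes in $H^2(G,M)$ which vanish on
all bicyclic subgroups inject into $\Br_\nr(\C(M)^G)$. The element of
order two is such a class, since no bicyclic subgroup has odd index. So
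(iv) fails in this case too.
\end{proof}

\section{The Case of the Klein Four-Group}\label{klein}

In this section $G=V_4$ and $J=J_G$. For a $G$-lattice $M$ define
$r(M)$ by
\[
2^{r(M)}=\Bigl|\ker\Bigl(H^2(G,M)\longrightarrow
\prod_{g\in G}H^2(\langle g\rangle,M)\Bigr)\Bigr|\,.
\]
This is the order of $H^1(G,Q)$, for any flasque resolution
$0\to M\to P\to Q\to0$, and $r(J^{\oplus r})=r$. The tori split by a
biquadratic extension were classified by Kunyavski\u{\i}
\cite{kunyavskii:78}, see also \cite{cts:77}: the torus with character
lattice $M$ is stably birational to the $r(M)$-th power of the norm one
torus.

\begin{theorem}\label{classification}
Let $M$ and $M'$ be faithful $V_4$-lattices.
\begin{enumerate}
\item If $r(M)\leq1$, then $\C(M)^{V_4}$ is stably rational. If
$r(M)\geq2$, it is not retract rational.
\item If $r(M)$ and $r(M')$ are at least one, then $\C(M)^{V_4}$ and
$\C(M')^{V_4}$ are stably isomorphic if and only if $r(M)=r(M')$.
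\end{enumerate}
\end{theorem}
\begin{proof}
Let $L$ be the function field of the regular representation of $G$. By
the no-name lemma $L(M)^G$ is rational over $\C(M)^G$. It is also the
function field of the torus with character lattice $M$ over the rational
field $L^G$. So the classification of these tori shows that $\C(M)^G$ is
stably rational if $r(M)=0$, and stably isomorphic to
$\C(J^{\oplus r})^G$ if $r=r(M)\geq1$.

Let $X_r$ be a model of $\C(J^{\oplus r})^G$ as in Theorem~\ref{model}.
The variety $X_1$ is rational, and part (1) follows from
Theorem~\ref{pp}.

The groups $\Theta(X_r)$ are finite by Proposition~\ref{ktheory}. In
view of Corollary~\ref{vanish}, part (2) follows if their orders
increase strictly for $r\geq1$. Denote points of the norm one torus by
$t_i$, and consider the rational maps
\begin{align*}
q&:X_{r+1}\dashrightarrow X_r\,,&
(t_1,\ldots,t_{r+1})&\longmapsto(t_1,\ldots,t_r)\,,\\
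s&:X_r\dashrightarrow X_{r+1}\,,&
(t_1,\ldots,t_r)&\longmapsto(t_1,\ldots,t_r,1)\,,\\
q'&:X_{r+1}\dashrightarrow X_2\,,&
(t_1,\ldots,t_{r+1})&\longmapsto(t_1,t_{r+1})\,,\\
s'&:X_2\dashrightarrow X_{r+1}\,,&
(t_1,t_2)&\longmapsto(t_1,1,\ldots,1,t_2)\,.
\end{align*}
They are defined wherever $t_1$ has trivial stabilizer, so they can be
composed. Both $qs$ and $q's'$ are identity maps. In particular $q^*$ is
injective. On the other hand $qs'$ factors through $X_1$, so
$s'^*q^*=0$. Choose $\theta\neq0$ in $\Theta(X_2)$. Then
$s'^*q'^*\theta=\theta$, so $q'^*\theta$ is not in the image of $q^*$.
\end{proof}

We close with an application to Noether's problem. If a finite group
$\Gamma$ has an abelian normal subgroup with cyclic quotient, then
$\C(\Gamma)$ is retract rational \cite[Theorem~5.10]{kang:12}. So the
index in the next statement is as small as possible.

\begin{corollary}
There is a group $\Gamma=(\Z/2)^{10}\rtimes V_4$ such that $\C(\Gamma)$
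has trivial unramified Brauer group and is not retract rational.
\end{corollary}
\begin{proof}
Let $\sigma,\tau$ generate $G$, and let $T_1$ be the norm one torus. The
homomorphism
\[
\Gm^G\times\Gm^G\longrightarrow T_1\,,\qquad
(y,z)\longmapsto\frac{\sigma(y)}{y}\,\frac{\tau(z)}{z}
\]
is surjective on cocharacters, so its kernel $S$ is a torus of dimension
five. Twist by a biquadratic extension $L/F$. Then $H^1(F,S_F)$ is the
group of elements $x\in L^*$ of norm one, modulo the subgroup generated
by all $g(y)/y$ with $g\in G$ and $y\in L^*$. For such an $x$ we have
\[
x^2=\bigl(x\,\sigma(x)\bigr)\bigl(x\,\tau(x)\bigr)
\bigl(x\,\sigma\tau(x)\bigr)\,.
\]
Each factor is an element of norm one in a quadratic subfield, and so is
of the form $g(y)/y$ by Hilbert's Theorem~90. Hence $H^1(F,S_F)$ is
annihilated by $2$.

Put $\Gamma=(S\times S)[2]\rtimes G$. By Lemma~\ref{semidirect} for
$M=J^{\oplus2}$ and Theorem~\ref{pp}, the field $\C(\Gamma)$ is not
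retract rational. We saw in the proof of Theorem~\ref{maintheorem} that
it is stably isomorphic to a field of multiplicative invariants of
$V_4$. So its unramified Brauer group vanishes by Barge's theorem.
\end{proof}

\begin{remark}
For odd $p$ we do not determine which individual lattices for
$\Z/p\times\Z/p$ have retract rational invariants. Nor do we decide the
rationality of the fields of rank four and five in \cite{hky:23} whose
unramified Brauer group is trivial.
\end{remark}

\end{document}
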